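# Three small permutation classes with differentially transcendental generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Homberger, Pantone, Shar and Vatter conjectured that the generating functions of Av(4123, 4231, 4312), Av(4123, 4312) and Av(4123, 4231) satisfy no algebraic differential equation. We prove this for all three classes. We also prove it for the involutions avoiding 4231 and 4321, which settles a conjecture of Barnabei, Castronuovo and Silimbani in a stronger form.

## 1. Introduction

A power series or analytic function $f$ is *D-algebraic* if $P(x,f,f',\dots,f^{(r)})=0$ for some nonzero complex polynomial $P$. Otherwise it is *differentially transcendental*. It is *D-finite* if it satisfies a linear differential equation with polynomial coefficients.

Let $f_A,f_B,f_C$ be the generating functions, by length and with constant term 1, of
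$$A=\mathrm{Av}(4123,4231,4312),\qquad B=\mathrm{Av}(4123,4312),\qquad C=\mathrm{Av}(4123,4231).$$
Let $f_I$ be that of the involutions avoiding 4231 and 4321.

**Previous results.** Garrabrant and Pak [4] disproved the Noonan–Zeilberger conjecture by constructing a class with a very large finite basis and a non-D-finite generating function. Albert, Homberger, Pantone, Shar and Vatter [1, §5] computed long series for $A$, $B$, $C$ and $\mathrm{Av}(4231,4321)$, and conjectured that none is D-algebraic. The case of $A$ is restated as Conjecture 5.8 in Vatter's problem collection [8].

The strongest result I know of is due to Zinn-Justin [9], who solved $q$-difference equations for $f_A$ and $f_B$ and proved that they are not D-finite. As reported there, Bousquet-Mélou, Bouvel and Pantone have also announced exact formulae for $f_A$. I know of no earlier proof that $f_C$ is not D-finite. Barnabei, Castronuovo and Silimbani [2] expressed $f_I$ as a continued fraction and conjectured that it is not D-finite (their Question 8.17).

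**Theorem 1.** *The series $f_A$, $f_B$, $f_C$ and $f_I$ are differentially transcendental.*

The proofs in [9] exhibit infinitely many singularities. This cannot suffice for Theorem 1: the function $\tan x$ is D-algebraic, and so is $\sum x^{n^2}$, which even has a natural boundary. Section 7 also gives an explicit formula for $f_C$. The fourth class of [1], $\mathrm{Av}(4231,4321)$, is not settled here.

**Method.** We use a catalytic-variable approach like that of Bevan, Levin, Nugent, Pantone, Pudwell, Riehl and Tlachac [3, §2.5] for 321-avoiding shrub forests. They treat a block of insertion steps as one linear operator in a catalytic variable, and read the nature of the generating function from the resulting equation. Their blocks have three steps and their solution is algebraic. Our blocks have unbounded length, and the operator becomes a Möbius substitution. We show that the solutions have natural boundaries at which all derivatives have limits almost everywhere. Section 2 shows that no D-algebraic function behaves in this way.

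**Conventions.** A function is D-algebraic exactly when it and its derivatives generate a field of finite transcendence degree over $\mathbb C$. Hence D-algebraicity is preserved by field operations with algebraic functions, and by algebraic or exponential changes of variable. It is also preserved by meromorphic continuation. We write $\mathbb D$ for the open unit disc and $\omega=e^{2\pi i/3}$.

## 2. A criterion

Let $\Omega$ be either the intersection of $\mathbb D$ with a small open disc centred on the unit circle, or the upper half of an open disc centred on $\mathbb R$. Let $\Gamma$ be the open boundary arc of $\Omega$ on the unit circle or on $\mathbb R$, respectively.

We use Privalov's uniqueness theorem [5, Ch. III]: a holomorphic function on $\mathbb D$ with nontangential limit 0 on a set of positive measure vanishes identically. By conformal mapping, this also holds for $\Omega$ and subsets of $\Gamma$.

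**Proposition 2.** *Let $F$ be holomorphic on $\Omega$. Suppose that*

1. *at almost every point of $\Gamma$, each $F^{(j)}$, $j\ge0$, has a finite nontangential limit;*
2. *$F$ extends holomorphically across no point of $\Gamma$.*

*Then $F$ is differentially transcendental.*

*Proof.* Suppose $P(s,F,\dots,F^{(r)})=0$, where $P(s,Y_0,\dots,Y_r)\neq0$ has minimal total degree and involves $Y_r$. Put $S=\partial P/\partial Y_r$ and $\mathbf v(s)=(s,F(s),\dots,F^{(r)}(s))$. By minimality, $S(\mathbf v(s))\not\equiv0$. By (1) and Privalov's theorem, there is $\xi\in\Gamma$ at which $\mathbf v$ has a nontangential limit $\mathbf v_*$ with $S(\mathbf v_*)\ne0$.

Differentiating $P(\mathbf v)=0$ expresses $S(\mathbf v)F^{(r+1)}$ as a polynomial in $\mathbf v$. Thus $\mathbf v'=\Phi(\mathbf v)$ for a rational vector field $\Phi$ that is holomorphic near $\mathbf v_*$. By Cauchy's existence theorem, there is $\varepsilon>0$ such that every solution with initial value close enough to $\mathbf v_*$ is holomorphic on a disc of radius $\varepsilon$.

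Take the initial value $\mathbf v(s_1)$, with $s_1\in\Omega$ on the normal at $\xi$ and sufficiently close to $\xi$. The solution agrees with $\mathbf v$ on the convex set $\Omega\cap\{|s-s_1|<\varepsilon\}$. It therefore extends $F$ across $\xi$, contradicting (2). ∎

The use of a minimal equation and its separant $S$ is classical; see [7] for background.

## 3. Functional equations

We use the machines of [1]. The input is $1,2,3,\dots$. A container holds a sequence that must always avoid a given set $\Pi$ of patterns. There are three operations:

- a *push* inserts the next input entry somewhere in the container;
- a *bypass* sends the next input entry to the output;
- a *pop* sends the first entry of the container to the output.

A *run* is a sequence of operations, starting from the empty container, in which no pop immediately follows a push.

Runs that end with an empty container correspond bijectively to the permutations avoiding $1\ominus\beta$ (a new maximum followed by $\beta$) for all $\beta\in\Pi$ [1, §1]. Indeed, in such a run the bypassed entries are exactly the left-to-right maxima of the output, so the output determines the run. When $m$ is bypassed, the container holds exactly the smaller entries that follow $m$ in the output.

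For $A,B,C$ the sets $\Pi$ are $\{123,231,312\}$, $\{123,312\}$ and $\{123,231\}$. Let $G(u)$ count runs ending with a decreasing, possibly empty, container. Here $x$ marks output entries and $u$ marks container entries. Then $f=G(0)$ is the generating function of the class.

Any run can be completed by one bypass followed by pops. Since these classes grow at most exponentially [6], $G$ converges for small $x$ and $u$.

Let $p=(1-\sqrt{1-4x})/2$, so that $x=p(1-p)$. Put $y=x$ for $A$ and $B$, and $y=p$ for $C$. Set
$$\varphi=\varphi(u)=\frac{x(1-u)}{1-y-u}.$$

An *excursion* starts with a push that makes a decreasing container non-decreasing, and ends as soon as the container is decreasing again. Write $\delta_n$ for the decreasing permutation of length $n$, and $\oplus,\ominus$ for direct and skew sums.

**Lemma 3.** *Appending an excursion acts on generating functions as the linear operator $\mathcal E$ given by $\mathcal E[1]=0$ and, for $n\geq1$,*
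$$\mathcal E[u^n]=\frac{uy}{1-u}\,\varphi^n\quad(A\text{ and }C),\qquad 
\mathcal E[u^n]=\frac{uy}{1-u}\sum_{a=1}^n\varphi^au^{n-a}\quad(B).$$

*Proof.* *Class $A$.* To avoid 231, the first push must be at the end of $\delta_n$. In a container $\delta_a\oplus\delta_b$ with $a,b\ge1$, the only legal push is at the front of $\delta_b$: an earlier position creates 312, and a later one creates 123. The excursion therefore ends at its $n$th pop.

Each pop is preceded by a word in pushes and bypasses that does not end in a push. Such a word is a sequence of blocks, each consisting of some pushes and then a bypass, and a block has weight $y/(1-u)$. So the word together with its pop has weight $\varphi$. The first word must be nonempty, because it follows the initial push. This push and the extra block give the factor $uy/(1-u)$.

*Class $B$.* The first push may follow any number $a\ge1$ of entries, producing $(\delta_a\oplus\delta_1)\ominus\delta_{n-a}$. Later pushes are forced as before, and the excursion ends at the $a$th pop. The last $n-a$ entries remain in the container.

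*Class $C$.* The first push is at the end. In $\delta_a\oplus\delta_b$, a push is legal exactly at the front of $\delta_b$ or at the very front. After a push at the very front, and until that entry is popped, all pushes must be at the very front: an interior push creates 231, and a push at the end creates 123.

These detours, together with the single bypass, are the nonempty runs of the machine with $\Pi=\{12\}$ that return to an empty container for the first time at their last step. That machine generates $\mathrm{Av}(312)$, whose generating function is the Catalan series $1/(1-p)$. So these runs have total weight $p$. None begins with a pop or ends with a push. Hence the count for $A$ applies with the bypass weight replaced by $p$. ∎

The runs counted by $G$ that do not end in a push have generating function $(1-u)G$. Classifying runs by their final bypass, push, pop or excursion gives
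$$G=1+xG+uG+\frac xu\big((1-u)G-f\big)+\mathcal E[G].$$

Write $G=f+uk(u)$ and $K=u-u^2-x$. For $A$ and $C$ this becomes
$$K\,k(u)-\frac{xyu}{1-y-u}\,k(\varphi)=1-(1-u)f. \tag{1}$$
For $B$, the identity $\varphi/(\varphi-u)=-x(1-u)/K$ gives
$$(K^2-x^2u^2)\,k(u)+x^2u\varphi\,k(\varphi)=K\big(1-(1-u)f\big). \tag{2}$$

For $A$ and $B$ we conjugate $\varphi$ to a dilation, as in [9]. Put
$$x=\frac t{(1+t)^2},\qquad D=(1+t)(1-z),\qquad u=u(z)=\frac{t-z}{D},\qquad N(z)=(t-z)(1-z).$$
Then
$$1-u=\frac{1-tz}D,\quad 1-x-u=\frac{1-t^2z}{(1+t)D},\quad K=-\frac{(1-t)^2z}{D^2},\quad \varphi(u(z))=u(t^2z). \tag{3}$$
Define $h$ by $k(u(z))=(1+t)^2(1-z)h(z)$. For all small $t$, it is holomorphic on a fixed disc $|z|<\varepsilon$.

## 4. Continued fractions: the series $f_A$ and $f_I$

Let $\alpha,\gamma$ be polynomials in $t$ such that $\alpha$ has no zero in $\mathbb D$ and $\gamma(0)=0$. Let $d\ge1$ be an integer. Put $\beta_n=\alpha-\gamma t^{2n}$ and consider the continued fractions
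$$J_n=\beta_n-\frac{t^{4n+d}}{J_{n+1}}\qquad(n\ge0). \tag{4}$$

We define them by Worpitzky's argument. With $J_n=\beta_nX_n$, equation (4) reads
$$X_n=1-\frac{a_n}{X_{n+1}},\qquad a_n=\frac{t^{4n+d}}{\beta_n\beta_{n+1}}.$$
If $|a|\le c<1/4$, the map $X\mapsto1-a/X$ sends the disc $|X-1|\le1/2$ into itself with Lipschitz constant $4c<1$. So wherever $|a_j|\le c$ for all $j\ge n$, the approximants of $X_n$ converge geometrically to a value in that disc.

On any compact subset of $\mathbb D$ this applies for all large $n$, and near $t=0$ it applies for all $n$. Hence (4) defines meromorphic functions $J_n$ on $\mathbb D$.

**Proposition 4.** *Suppose that some $\xi$ with $|\xi|=1$ satisfies*
$$|\alpha(\xi)-\gamma(\xi)w|\cdot|\alpha(\xi)-\gamma(\xi)\xi^2w|>4\qquad\text{for all }|w|\le1. \tag{5}$$
*Then $J_0$ is differentially transcendental.*

*Proof.* By compactness, there are a small disc $U$ centred at $\xi$ and constants $\delta>0$, $c<1/4$ with the following property. Whenever $t\in U$ and $|t|^{2n}\le1+\delta$, we have $|a_n|\le c$, and $|\beta_n|$ is bounded above and below by positive constants. In particular, the $J_n$ are continuous on $U\cap\overline{\mathbb D}$, and there
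$$\log|J_n|=O(1)\quad\text{uniformly in }n. \tag{6}$$
We verify the two hypotheses of Proposition 2.

*Boundary limits.* The difference of the $m$th and $(m+1)$st approximants of $X_0$ is holomorphic and $O((4c)^m)$ on $\{t\in U:|t|^{2m}<1+\delta\}$. Let $U'$ be a smaller concentric disc. Cauchy's estimate on discs of radius proportional to $1/m$ bounds the $j$th derivative of this difference by $O(m^j(4c)^m)$ on $U'\cap\overline{\mathbb D}$. Summing over $m$ shows that every derivative of $J_0$ extends continuously to $U'\cap\overline{\mathbb D}$.

*No continuation.* Suppose $J_0$ extends holomorphically to a neighbourhood of a closed disc $U_0\subset U'$ centred at $t_0$, where $|t_0|=1$. Define holomorphic functions on $U_0$ by
$$y_{-1}=J_0,\qquad y_0=1,\qquad t^{4n+d}y_{n+1}=\beta_ny_n-y_{n-1}\quad(n\ge0).$$
Where $|t|\le1$ we have $y_n=1/(J_1\cdots J_n)$, so $\log|y_n|=O(n)$ by (6). Where $|t|\ge1$, the functions $v_n=t^{n^2}y_n$ satisfy
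$$v_{n+1}=t^{1-d}(\alpha t^{-2n}-\gamma)\,v_n-t^{-d}v_{n-1}.$$
The coefficients of this recurrence are uniformly bounded, so $v_n$ grows at most exponentially. Therefore
$$\log|y_n(t)|\le O(n)-n^2\max(0,\log|t|)\qquad(t\in U_0).$$
Since $\log|y_n|$ is subharmonic, averaging over $\partial U_0$ gives $\log|y_n(t_0)|\le O(n)-c'n^2$ with $c'>0$. This contradicts $\log|y_n(t_0)|=O(n)$. ∎

The next lemma is a standard minimal-solution argument; compare [9, §3.1].

**Lemma 5.** *Let $t\ne0$ be small. Suppose $\sum h_nz^n$ has positive radius of convergence and*
$$t^{2n+5}h_{n+1}+\beta_nh_n+t^{2n+d-7}h_{n-1}=0\qquad(n\ge1). \tag{7}$$
*Then $\beta_0h_0+t^5h_1=J_0h_0$.*

*Proof.* The sequence $W_n=t^{2n+5}h_{n+1}+(\beta_n-J_n)h_n$ grows at most exponentially. By (4) and (7), $W_n=-t^{-2n-3}J_nW_{n-1}$ for $n\ge1$. The $J_n$ are bounded away from zero, so $W_0=0$. ∎

### Proof of Theorem 1 for $f_A$

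Substitute (3) into (1) and multiply by $-D$:
$$(1+t)(1-t)^2z\,h(z)+t^2N(z)\,h(t^2z)=(1-tz)f_A-(1+t)(1-z).$$
Write $h=\sum h_nz^n$. For $n\ge1$, the coefficient of $z^{n+1}$ gives (7) with
$$\alpha=(1+t)(1-t)^2,\qquad\gamma=(1+t)t^2,\qquad d=7.$$
The coefficients of $z^0$ and $z^1$ give
$$t^3h_0=f_A-1-t,\qquad \beta_0h_0+t^5h_1=1+t-tf_A.$$
By Lemma 5,
$$f_A\!\left(\frac t{(1+t)^2}\right)=1+t+\frac{t^3(1-t^2)}{J_0+t^4}. \tag{8}$$
As a check, the right side is $1+t+t^3+t^4+2t^5+4t^6+7t^7+\cdots$, which matches the known counts $1,1,2,6,21,79,310,1251$.

Take $\xi=\omega$. Then $|\alpha(\xi)|=3$ and $|\gamma(\xi)|=1$. Each factor in (5) is at least 2, with equality at exactly one $w$. These two values of $w$ differ because $\omega^2\neq1$. So (5) holds, and Proposition 4 and (8) finish the proof. ∎

### Proof of Theorem 1 for $f_I$

Involutions avoiding 4321 correspond to Motzkin paths [2, §3]. An up step opens a 2-cycle, a level step is a fixed point, and a down step closes the oldest open 2-cycle. The entries of each of these three kinds form an increasing sequence.

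It follows that the middle entry of any 321 is a fixed point. So in an occurrence of 4231 both middle entries are fixed points, and the 2-cycle of the first entry spans them both. Conversely, a 2-cycle spanning two fixed points gives a 4231. Avoiding 4231 therefore means that after a level step at height $n$, at least $n$ down steps occur before the next level step.

Let $G(u)$ now count the valid path prefixes after which a level step is allowed, with $x$ marking length and $u$ marking height. A level step at height $n$, together with all steps up to the $n$th subsequent down step, acts as $u^n\mapsto x\big(x/(1-xu)\big)^n$. Hence $G(0)=f_I$ and
$$G(u)=1+xuG(u)+\frac xu\big(G(u)-f_I\big)+xG\Big(\frac x{1-xu}\Big).$$

Put $x=t/(1+t^2)$, $u=(t^2-z)/(t(1-z))$ and $G(u)=(1-z)h(z)$. For small $t\neq0$, the function $h$ is holomorphic near $z=0$. The substitution $u\mapsto x/(1-xu)$ becomes $z\mapsto t^2z$, and the equation becomes
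$$(1-t^2)^2z\,h(z)+t(t^2-z)(1-t^2z)\,h(t^2z)=t^2(1-z)f_I-(1+t^2)(t^2-z).$$
This gives (7) with $\alpha=(1-t^2)^2$, $\gamma=t(1+t^4)$ and $d=8$. It also gives $th_0=f_I-1-t^2$ and $\beta_0h_0+t^5h_1=1+t^2-t^2f_I$. By Lemma 5,
$$f_I\!\left(\frac t{1+t^2}\right)=1+t^2+\frac{t(1-t^4)}{J_0+t^3}.$$
At $\xi=i$ the product in (5) is $|16+4w^2|\ge12$, so Proposition 4 applies. ∎

## 5. Series with dense poles

For $B$ and $C$ the natural boundary comes from dense poles with exponentially small residues. We treat these in the manner of Borel's series of simple fractions.

Let $V$ be an open disc centred on $\mathbb R$, and let $V^+$ be its upper half. Let $n_0\ge1$. Let $\eta$ be holomorphic on $V$ and real on $V\cap\mathbb R$, with $|\eta'|\le n_0/2$. For $n\ge n_0$ put $E_n(s)=e^{i(ns+\eta(s))}$. Integrating $\eta'$ vertically from the real axis gives
$$|1-E_n(s)|\ge1-e^{-n\operatorname{Im}(s)/2}\qquad(s\in V^+). \tag{9}$$
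Fix $c>0$ and $0<\theta<1$, and let $V_n=\{s\in V:|\operatorname{Im}s|<c/n\}$.

**Lemma 6.** *Let $F$ be holomorphic on $V^+$ and $F_0$ holomorphic on $V$. For $n\ge n_0$, let $S_n$ be holomorphic on $V_n$ and uniformly $O(\theta^n)$ there. Suppose that, uniformly for $M\ge n_0$ and $s\in V_M\cap V^+$,*
$$F(s)=F_0(s)+\sum_{n=n_0}^M\frac{S_n(s)}{1-E_n(s)}+O\Big(\frac{\theta^M}{\operatorname{Im}s}\Big). \tag{10}$$
*Suppose also that*
$$L(s_0)=\sum_{n\ge n_0:\ E_n(s_0)=1}\frac{S_n(s_0)}{n+\eta'(s_0)}$$
*is nonzero for a dense set of $s_0\in V\cap\mathbb R$. Then $F$ is differentially transcendental.*

*Proof.* For $s$ with small imaginary part $\tau>0$, we use (10) with $M=\lfloor c/(2\tau)\rfloor$. By (9), there is $c_1>0$ such that
$$|1-E_n(s)|\ge c_1n\tau\qquad(n_0\le n\le M). \tag{11}$$

*No continuation.* If $E_n(s_0)=1$, then $1-E_n(s_0+i\tau)\sim(n+\eta'(s_0))\tau$ as $\tau\downarrow0$. By (11) and dominated convergence, $\tau F(s_0+i\tau)\to L(s_0)$. So $F$ is unbounded near every point of $V\cap\mathbb R$.

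*Boundary limits.* The set of real $s$ with $|1-E_n(s)|<n^{-2}$ has measure $O(n^{-2})$. By the Borel–Cantelli lemma, for almost every $s_0$ there is $c_2>0$ with $|1-E_n(s_0)|\ge c_2n^{-2}$ for all $n\ge n_0$.

Fix such an $s_0$, and let $s$ be close to $s_0$ in a fixed nontangential cone. We have $E_n'=O(n)$ on $V_n$. So for $n\le M$, using (11),
$$c_2n^{-2}\le|1-E_n(s)|+O(n\tau)=O\big(|1-E_n(s)|\big).$$
Hence, for a small constant $c_3>0$, the disc of radius $c_3n^{-3}$ about $s$ lies in $V_n$, and $1/(1-E_n)=O(n^2)$ on it. By Cauchy's estimate, the $j$th derivative at $s$ of the $n$th summand in (10) is $O(n^{3j+2}\theta^n)$. This is summable in $n$.

With $M$ held fixed, the remainder in (10) is holomorphic and $O(\theta^M/\tau)$ on the disc of radius $\tau/2$ about $s$. Its $j$th derivative at $s$ is therefore $O(\theta^M\tau^{-j-1})$, which is bounded.

Thus all derivatives of $F$ are bounded near $s_0$ in each cone. Since a bound on $F^{(j+1)}$ makes $F^{(j)}$ Lipschitz there, all derivatives have nontangential limits at $s_0$. Proposition 2 applies. ∎

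## 6. Proof of Theorem 1 for $f_B$

Put
$$q=t^2,\quad g=t-2+t^{-1},\quad \kappa=(1+t)g,\quad Q(z)=N(z)+\kappa z,\quad R(z)=\frac{(1+t)(1-z)}{1-tz}.$$
From (3),
$$K-xu=-\frac{tQ(z)}{(1+t)D^2},\qquad K+xu=\frac{(1-tz)(q-z)}{(1+t)D^2}.$$
Let $H(z)=f_B+(q-z)h(z)$. Multiply (2) by $-(1+t)D^3/(t(1-tz))$ and add $\kappa zf_B$ to both sides. This gives
$$Q(z)H(z)-N(z)H(qz)=\kappa zR(z),\qquad f_B=H(q). \tag{12}$$

As $t\to0$ we have $\kappa\to\infty$, so for small $t$ the polynomial $Q$ has no zero in $\varepsilon/2\le|z|\le2$. Then (12) extends $H$ holomorphically to $|z|<2$. In particular, $H$ lies in the Banach space $\ell^1$ of power series with absolutely summable coefficients.

**Step 1: continuation towards $\omega$.** After division by $z$, the first equation in (12) reads $(\Delta+T)H=\kappa R$. Here, with $v_n=1-q^n$,
$$\Delta z^n=(1+t)(g-v_n)z^n,\qquad Tz^n=v_n(z^{n+1}+tz^{n-1}).$$
Note that $v_0=0$.

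Let $t=r\omega$ with $0<r\le1$. Then $\operatorname{Re}g\le-3$ and $1+|t|\le2|1+t|$. If $|v-1|\le1$, then $|v|\le2$ and $|g-v|\ge3+\operatorname{Re}v\ge3+|v|^2/2$. Hence
$$\frac{(1+|t|)\,|v|}{|1+t|\,|g-v|}\le\frac{2|v|}{3+|v|^2/2}\le\frac45 .$$

By continuity, the segment $\{r\omega:0<r\le1\}$ has a neighbourhood $W$ such that, for $t\in W\cap\mathbb D$, the operator $\Delta$ is invertible on $\ell^1$ and $\|T\Delta^{-1}\|\le9/10$. For these $t$ the equation has the unique solution
$$H=\Delta^{-1}\sum_{m\ge0}(-T\Delta^{-1})^m\,\kappa R$$
in $\ell^1$, and this solution depends holomorphically on $t$. So $H(q)$ continues $f_B(t/(1+t)^2)$ along the segment to $U\cap\mathbb D$, for a small disc $U$ centred at $\omega$. On $U\cap\mathbb D$,
$$\sup_{|z|\le1}|H(z)|\le\|H\|=O(\|R\|)=O\Big(\frac1{1-|t|}\Big). \tag{13}$$

**Step 2: expansion.** Let $\rho=N/Q$. At $t=\omega$ and $z=e^{i\pi/3}e^{i\psi}$ with $\psi$ real,
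$$N(z)/z=e^{i\pi/3}(2\cos\psi-1),\qquad Q(z)/z=e^{i\pi/3}(2\cos\psi-4).$$
Thus $|\rho|\le1/2$ and $|Q|\ge2$ on the unit circle. After shrinking $U$, there is $\delta>0$ such that $|\rho|\le2/3$ and $|Q|\ge1$ whenever $t\in U$ and $e^{-\delta}\le|z|\le e^\delta$.

Iterating (12) from $z=q$ gives
$$H(q)=\sum_{n=0}^M\frac{S_n}{1-t^{2n+3}}+H(q^{M+2})\prod_{j=1}^{M+1}\rho(q^j),$$
where
$$S_n=\frac{\kappa(1+t)\,q^{n+1}(1-q^{n+1})}{Q(q^{n+1})}\prod_{j=1}^n\rho(q^j).$$

Set $t=e^{is/2}$, $\eta(s)=3s/2$, $n_0=3$, $c=\delta/2$ and $\theta=2/3$, so that $E_n=t^{2n+3}$. Choose a small disc $V$, centred at a real point near $4\pi/3$, on which $t\in U$ and the terms $n=0,1,2$ are holomorphic. Let $F_0$ be the sum of these three terms.

For $s\in V_n$, the points $q,\dots,q^{n+1}$ lie in the annulus $e^{-\delta}\le|z|\le e^\delta$. So $S_n$ is holomorphic and $O(\theta^n)$ on $V_n$, and (13) gives (10).

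**Step 3: the poles do not cancel.** We have
$$\prod_{j=1}^nN(q^j)=t^n\prod_{j=1}^{2n}(1-t^j).$$
Let $s_0\in V\cap\mathbb R$ be such that $t$ is a root of unity of prime order $m=2n+3\ge11$. Such points are dense in $V\cap\mathbb R$. Then $E_n(s_0)=1$, and $S_n(s_0)\ne0$ because $2n+2<m$.

Any other index $n'$ with $E_{n'}(s_0)=1$ has $2n'+3\ge3m$. Hence $2n'\ge m$ and $S_{n'}(s_0)=0$. Therefore $L(s_0)\ne0$, and Lemma 6 applies. ∎

## 7. Proof of Theorem 1 for $f_C$

**Step 1: an explicit formula.** Define rational functions $e_n$ of $p$ by
$$e_{-1}=e_0=1,\qquad e_{n+1}=(1-p)e_n-\frac{p^2}{1-p}\,e_{n-1}.$$
We claim that for small real $p<0$ and $x=p(1-p)$,
$$\frac{(1-p)f_C}{1-f_C}=\Sigma,\qquad\text{where }\ \Sigma=\sum_{n\ge1}\frac1{e_n}. \tag{14}$$

For this class, $K=(u-p)(1-p-u)$ and $\varphi(u)-p=p^2u/(1-p-u)$. Put $\ell(u)=(u-p)k(u)$ and $\sigma(u)=(1-p)/(1-p-u)$. Dividing (1) by $1-p-u$ gives
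$$\ell(u)-\sigma(u)\,\ell(\varphi(u))=\frac{1-pf_C}{1-p}\,\sigma(u)-f_C. \tag{15}$$

Let $u_{-1}=0$ and $u_{n+1}=\varphi(u_n)$, so that $u_0=p$. The identity
$$\frac1{\sigma(\varphi(u))}=1-p-\frac{p^2}{1-p}\,\sigma(u)$$
shows by induction that $\sigma(u_n)=e_n/e_{n+1}$.

The map $\varphi$ sends $(-\infty,0]$ into $[x,p]$. So for $n\ge0$ the values $\ell(u_n)$ are bounded, and $0<\sigma(u_n)\le(1-p)/(1-2p)<1$. Evaluate (15) at $u_n$, divide by $e_n$, and sum over $n\ge0$. The left side telescopes to $\ell(p)=0$. Thus $(1-pf_C)\Sigma=(1-p)f_C(1+\Sigma)$, which is (14).

**Step 2: continuation.** Let $\lambda,\mu$ be the roots of $X^2-(1-p)X+p^2/(1-p)$, where $p\ne0,1$. They have equal modulus exactly when $(1-p)^3/p^2\in[0,4]$.

This does not happen for $-1<p<0$, where $0<\mu<1<\lambda$. Nor does it happen in the open upper half of $\mathbb D$. To see this, let $\psi_0,\psi_1$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,p$. Since $|p|<1$, the angle at 1 is smaller than the angle at $p$, so $\psi_0+2\psi_1<\pi$. Hence $(1-p)^3/p^2$ has argument $-(2\psi_0+3\psi_1)\in(-2\pi,0)$.

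So $\lambda$ and $\mu$ are holomorphic, with $|\mu|<|\lambda|$, on a connected open set $W$ containing $(-1,0)$ and the upper half of $\mathbb D$. Neither root equals 1, because $(1-\lambda)(1-\mu)=p/(1-p)$. In this section put $q=\mu/\lambda$ and $b=(1-\lambda)/(1-\mu)$. Solving the recurrence gives
$$e_{n-1}=\frac{(1-\mu)\lambda^n-(1-\lambda)\mu^n}{\lambda-\mu}.$$
Therefore
$$\Sigma=\frac{\lambda-\mu}{1-\mu}\,\Lambda,\qquad \Lambda=\sum_{n\ge2}\frac{\lambda^{-n}}{1-bq^n}. \tag{16}$$
By (14), it suffices to show that $\Lambda$ is differentially transcendental.

Wherever $|\lambda|>1$ in $W$, we have for every $m\ge1$
$$\sum_{n\ge2}\frac{\lambda^{-n}}{1-bq^n}=\sum_{j=0}^{m-1}\frac{b^jq^{2j}}{\lambda(\lambda-q^j)}+b^m\sum_{n\ge2}\frac{(q^m/\lambda)^n}{1-bq^n}.$$
No denominator vanishes identically, as one sees at small negative $p$. On any relatively compact subdomain of $W$, the right side is meromorphic once $m$ is large. So $\Lambda$ continues meromorphically to $W$, and the continuation is given by the series in (16) wherever $|\lambda|>1$.

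**Step 3: the boundary.** For real $p$ near $9/10$, the roots are distinct complex conjugates of modulus $p/\sqrt{1-p}>2$. Continue $\lambda$ and $\mu$ from the upper half-plane to a neighbourhood of $9/10$, and write $q=e^{is}$. Then
$$2+2\cos s=\frac{(1-p)^3}{p^2}.$$
At $p=9/10$ the right side lies in $(0,4)$ and has nonzero derivative. So $s$ is a local coordinate, and $p$ is algebraic in $e^{is}$. Real $p$ correspond to real $s$, and $\operatorname{Im}p>0$ corresponds to $\operatorname{Im}s>0$. For real $s$ we have $|b|=1$, so $b=e^{i\eta(s)}$ with $\eta$ holomorphic and real on the real axis.

Fix a small neighbourhood on which $|\lambda|>2$, and choose $n_0\geq2$ with $|\eta'|\le n_0/2$ there. Inside it, choose a disc $V$ centred on $\mathbb R$ on which the terms of $\Lambda$ with $n<n_0$ are holomorphic. Let $F_0$ be their sum. By (9), condition (10) holds for $F=\Lambda$ with $S_n=\lambda^{-n}$, $\theta=1/2$ and $c=1$.

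The real points $s_0$ at which $E_n(s_0)=1$ for some $n\ge n_0$ are dense, because $ns+\eta(s)$ has derivative at least $n/2$. At such a point, consider the sum defining $L(s_0)$. Its denominators $n+\eta'(s_0)$ are positive and increase with $n$, and $\sum_{j\ge1}|\lambda|^{-j}<1$. So its first term is larger in modulus than all the others together, and $L(s_0)\neq0$.

Lemma 6 applies. This completes the proof of Theorem 1. ∎
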